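\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ltn}{|\!|\!|}
\newcommand{\rtn}{|\!|\!|}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp criteria for pullback attractors of\\ stochastic Young differential delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
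We give a criterion for a Young differential delay equation with an exponentially dissipative Lipschitz drift and $\nu$-H\"older noise to have a random pullback attractor. The Lipschitz constant $C_g$ of the diffusion may be large. It suffices that $\sigma_g^\nu C_g^{1-\nu}$ is small, where $\sigma_g$ is the linear growth rate of the diffusion at infinity, and that the noise has a moment of order $1/\nu$. Neither the exponent $\nu$ nor the order $1/\nu$ can be improved. For fractional Brownian noise, a contracting drift and small $C_g$, the attractor is a single point for regular nonlinear diffusions of any growth order below one. At order one this fails, at arbitrarily small noise intensity.
\end{abstract}

\section{Introduction}
Let $r>0$ and let $\cC_r:=\cC([-r,0],\R^d)$ carry the supremum norm $\|\cdot\|$. We are concerned with the equation
\begin{equation}\label{SDDE}
dy(t)=F(y_t)dt+g(y_t)dZ(t),\qquad y_0=\eta\in\cS:=\cC^{0,\beta}([-r,0],\R^d),
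\end{equation}
where $y_t(s)=y(t+s)$, $F:\cC_r\to\R^d$ and $g:\cC_r\to\R^{d\times m}$. The process $Z$ has stationary ergodic increments and paths in $\cC^{0,\nu}$, and the exponents $\frac12<\nu\le1$ and $1-\nu<\beta<\nu$ are fixed. The noise term is a pathwise Young integral. Notation for H\"older spaces is collected in Section~\ref{appendix}. Our assumptions are the following.
\begin{itemize}
\item ${\bf H_1}$: $F$ is globally Lipschitz continuous, with a constant $L\ge1$.
\item ${\bf H_2}$: there are $M,M_0,\lambda>0$ such that all solutions of $\dot\mu(t)=F(\mu_t)$ satisfy
\[
\|\mu_t\|\le Me^{-\lambda t}\|\mu_0\|+M_0,\qquad t\ge0.
\]
\item ${\bf H_3}$: $g$ is $C^1$, $\|Dg\|\le C_g$ for some $C_g>0$, and on each ball $\{\|\xi\|\le R\}$ the derivative $Dg$ is Lipschitz continuous with a constant $L_R$.
\end{itemize}
The size of the perturbation will be measured by $C_g$ and by
\[
\sigma_g:=\limsup_{\|\xi\|\to\infty}\frac{|g(\xi)|}{\|\xi\|}\le C_g,\qquad
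\Gamma:=\Big(\E\ltn Z\rtn_{\nu,[0,1]}^{1/\nu}\Big)^{\nu}.
\]

The closest earlier work is by Cong, Duc and Hong \cite{CDH}. They take $F(\xi)=A\xi(0)+f(\xi)$, where $|e^{At}|\le C_Ae^{-\lambda_At}$ and the Lipschitz constant of $f$ satisfies $C_AC_f<\lambda_Ae^{-\lambda_Ar}$, and they use a moment of the noise of order greater than $1/(2\nu-1)$. They obtain an attractor if $C_g$ is small or $g$ is bounded, and a singleton if $g$ is linear and small. Without delay, Duc and Hong \cite{DH} prove existence for small $C_g$, and the singleton property if in addition $g$ is affine or of class $C_b^2$. Dissipative drifts and rough noise, again without delay, are studied in \cite{Duc,DHC,DJ}. For rough delay equations, Ghani Varzaneh and Riedel \cite{GR} obtain pathwise stability results with a linear delayed drift. Zhang, Zhang and Huang \cite{ZZH} construct attractors for lattice delay systems with a tempered driver and a bounded diffusion that contains no delay.

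Our main result, Theorem~\ref{attractor}, shows that under ${\bf H_1}$--${\bf H_3}$ a random pullback attractor exists as soon as
\begin{equation}\label{criterion}
\sigma_g^{\nu}\,C_g^{1-\nu}\,\Gamma<\eps_0,
\end{equation}
where $\eps_0>0$ depends neither on $g$ nor on $Z$. Thus no smallness is needed when $g$ is sublinear and $\Gamma<\infty$. If $g$ grows at most like a power $\gamma<1$, even a logarithmic moment of the noise is enough. This contains both existence theorems of \cite{CDH}, and to our knowledge \eqref{criterion} is also new for equations without delay. By Proposition~\ref{sharp}, the power of $\sigma_g$ and the order of the moment in \eqref{criterion} are optimal. We do not optimize $\eps_0$.

We then turn to contracting drifts. Theorem~\ref{singleton} extends the singleton property to nonlinear, unbounded, delayed diffusions. It allows any growth order $\gamma<1$ for fractional Brownian motion, and $\gamma=1$ for noises with short memory. Theorem~\ref{counter} shows that $\gamma=1$ cannot be allowed for fractional Brownian motion: the property holds for small linear diffusions and for small bounded smooth ones, but can fail for their sum.

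Several of our tools are borrowed. Comparison with the noiseless equation over a fixed time goes back to Hairer and Ohashi \cite{HO}, and is used for bounded $g$ in \cite{DH,CDH}. H\"older seminorms restricted to short increments are a standard device, see \cite{FH}. The functional $\cE$ of Section~\ref{sec.sharp} is a nonlinear form of the energy used in viscoelasticity \cite{Daf}. The new point behind \eqref{criterion} is to measure the initial segment on the time scale $\sigma_g/C_g$, and the Young integral on a finer random scale.

Section~\ref{sec.rec} proves a pathwise recurrence estimate, and Section~\ref{sec.rds} recalls the random setting. The results on attractors are in Section~\ref{sec.main} and the counterexamples in Section~\ref{sec.sharp}. Section~\ref{appendix} is an appendix on Young integrals and on the drift conditions.

\section{A recurrence estimate for the deterministic delay equation}\label{sec.rec}
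Fix a locally $\nu$-H\"older path $x$ and consider
\begin{equation}\label{YDDE}
dy(t)=F(y_t)dt+g(y_t)dx(t),\qquad y_0=\eta\in\cS .
\end{equation}
Under ${\bf H_1}$ and ${\bf H_3}$ there is a unique global solution, and it is locally $\beta$-H\"older on $[-r,\infty)$; see \cite{DH18,CDH}. To compare two solutions we shall use the following condition, which implies ${\bf H_2}$ with the same $M,\lambda$ (Lemma~\ref{drift}).
\begin{itemize}
\item ${\bf H_2'}$: for every continuous $v:[-r,\infty)\to\R^d$, all solutions of $\dot\mu(t)=F(v_t+\mu_t)-F(v_t)$ satisfy $\|\mu_t\|\le Me^{-\lambda t}\|\mu_0\|$, with $M,\lambda>0$ independent of $v$.
\end{itemize}
Throughout, $K:=(1-2^{1-\beta-\nu})^{-1}>1$, $\ell_0:=1/(4L)$, $b_0:=|F(0)|+M_0$, and $T\ge r$ is the smallest integer with
\begin{equation}\label{T}
(1+L)Me^{-\lambda(T-r)}\le\tfrac12 .
\end{equation}
The letter $C$ denotes constants that may change from line to line.

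For $h>0$ and a path $y$ on an interval $\Delta$ put
\[
[y]_{h,\Delta}:=h^{\beta-1}\sup\Big\{\frac{|y(t)-y(s)|}{(t-s)^\beta}:\ s,t\in\Delta,\ 0<t-s\le h\Big\}.
\]
This seminorm is subadditive over adjacent intervals and is at most the Lipschitz constant of $y$. Cutting $[s,t]$ into pieces of length at most $h$ gives
\begin{equation}\label{chain}
|y(t)-y(s)|\le\lceil(t-s)/h\rceil\,h\,[y]_{h,\Delta}.
\end{equation}
For $h<t-s\le\ell$ the right side is at most $2\ell^{1-\beta}(t-s)^\beta[y]_{h,\Delta}$. Together with the definition, this shows that
\begin{equation}\label{scales}
[y]_{\ell,\Delta}\le2[y]_{h,\Delta},\qquad [y]_{h,\Delta}\le(\ell/h)^{1-\beta}[y]_{\ell,\Delta}\qquad(h\le\ell).
\end{equation}
We omit $\Delta$ when $\Delta=[-r,0]$. For each $\ell>0$,
\[
\|\eta\|_{(\ell)}:=\|\eta\|+[\eta]_\ell
\]
is an equivalent norm on $\cS$.

In this section $\sigma,\ell,h,X$ are any numbers with
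\begin{equation}\label{param}
0<\sigma\le C_g,\qquad 0<h\le\ell\le\ell_0,\qquad X\ge\ltn x\rtn_{\nu,[0,T]},\qquad 32KLC_gXh^\nu\le1,
\end{equation}
and we set
\begin{equation}\label{Lambda}
\Lambda:=4KLXh^{\nu-1}\big(\sigma+C_g\ell^{1-\beta}h^\beta\big).
\end{equation}
Since $Lh\le\frac14$ and $\Lambda h\le8KLC_gXh^\nu\le\frac14$, we have $(L+\Lambda)h\le\frac12$. The next lemma will be applied both to solutions and to their differences.

\begin{lemma}\label{apriori}
Let $b\ge0$ and let $w\in\cC^\beta([-r,T],\R^d)$ satisfy
\[
w(t)=w(0)+\int_0^tP(s)ds+I(t),\qquad I(t):=\int_0^tQ(s)dx(s),\qquad 0\le t\le T,
\]
with $P$ continuous. Put $Y(t):=b+\|w\|_{\infty,[-r,t]}$. Assume that $|P(t)|\le LY(t)$, $|Q(t)|\le\sigma Y(t)$ and
\begin{equation}\label{Q}
|Q(t)-Q(s)|\le C_g\|w_t-w_s\|+\sigma\Big(\frac{t-s}{h}\Big)^\beta Y(t),\qquad 0\le s<t\le T.
\end{equation}
Then, with $S:=e^{1+2(L+\Lambda)T}\big(b+\|w_0\|_{(\ell)}\big)$,
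\[
Y(T)\le S,\qquad [I]_{h,[0,T]}\le\Lambda S .
\]
\end{lemma}

\begin{proof}
Put $U(t):=Y(t)+[w_0]_\ell$. Let $0\le s<s'\le t$ with $s'-s\le h$. By \eqref{Q},
\[
h^\beta\ltn Q\rtn_{\beta,[s,s']}\le C_gh[w]_{h,[-r,t]}+\sigma Y(t).
\]
The Young--Lo\`eve estimate \eqref{YL} on $[s,s']$ therefore gives
\[
[I]_{h,[0,t]}\le Xh^{\nu-1}\big(2K\sigma Y(t)+KC_gh[w]_{h,[-r,t]}\big)<\infty .
\]
On the other hand, by \eqref{scales} and the equation for $w$,
\[
[w]_{h,[-r,t]}\le(\ell/h)^{1-\beta}[w_0]_\ell+LY(t)+[I]_{h,[0,t]}\le L(\ell/h)^{1-\beta}U(t)+[I]_{h,[0,t]}.
\]
As $KC_gXh^\nu\le\frac12$, the last term can be absorbed, and we get
\begin{equation}\label{IU}
[I]_{h,[0,t]}\le\Lambda U(t).
\end{equation}
Now let $0\le s<t\le T$ with $t-s\le h$. By \eqref{chain} and \eqref{IU}, $U(t)\le U(s)+(L+\Lambda)hU(t)$. Since $(1-a)^{-1}\le e^{2a}$ for $0\le a\le\frac12$, it follows that $U(t)\le e^{2(L+\Lambda)h}U(s)$. After $\lceil T/h\rceil$ steps,
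\[
U(T)\le e^{2(L+\Lambda)(T+h)}U(0)\le S .
\]
Together with \eqref{IU} this proves both bounds.
\end{proof}

\begin{proposition}\label{recurrence}
Assume ${\bf H_1}$--${\bf H_3}$ and \eqref{param}. There is $C_*\ge1$, depending only on $L$ and $T$, with the following properties.

$(i)$ If $b\ge b_0$ and $|g(\xi)|\le\sigma(\|\xi\|+b)$ for all $\xi\in\cC_r$, then every solution $w$ of \eqref{YDDE} satisfies
\begin{align}
\|w_T\|_{(\ell)}&\le\tfrac12e^{C_*\Lambda}\big(\|w_0\|_{(\ell)}+C_*b\big),\label{rec1}\\
\sup_{0\le t\le T}\|w_t\|_{(\ell)}&\le C_*e^{C_*\Lambda}\big(\|w_0\|_{(\ell)}+b\big).\label{rec2}
\end{align}

$(ii)$ Assume ${\bf H_2'}$ and $\sigma=C_g$. Let $y,y'$ be solutions whose supremum norms and $\beta$-H\"older seminorms on $[-r,T]$ are at most $R$. If $RL_Rh^\beta\le C_g$, then $w=y-y'$ satisfies \eqref{rec1} and \eqref{rec2} with $b=0$.
\end{proposition}

\begin{proof}
In case $(i)$, Lemma~\ref{apriori} applies with $P(t)=F(w_t)$ and $Q(t)=g(w_t)$. Let $\mu$ solve $\dot\mu(t)=F(\mu_t)$, $\mu_0=w_0$.

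In case $(ii)$, take $P(t)=F(y'_t+w_t)-F(y'_t)$ and $Q(t)=B(t)w_t$, where
\[
B(t):=\int_0^1Dg\big(ay_t+(1-a)y'_t\big)da .
\]
Then $\|B(t)\|\le C_g$ and $\|B(t)-B(s)\|\le RL_R(t-s)^\beta\le\sigma((t-s)/h)^\beta$, so Lemma~\ref{apriori} applies with $b=0$. Let $\mu$ solve the equation in ${\bf H_2'}$ with $v=y'$, $\mu_0=w_0$.

The rest of the argument is common to both cases. For $0\le t\le T$, by \eqref{scales},
\[
\|w_t\|_{(\ell)}\le Y(T)+[w_0]_\ell+LY(T)+2[I]_{h,[0,T]}\le(2+L+2\Lambda)S,
\]
which gives \eqref{rec2}. Next, $\|\mu_t\|\le Me^{-\lambda t}\|w_0\|+b$ and $|P(t)-\dot\mu(t)|\le L\|w_t-\mu_t\|$. Gronwall's lemma and \eqref{chain} yield
\[
\|w_t-\mu_t\|\le e^{LT}\|I\|_{\infty,[0,T]}\le e^{LT}(T+1)\Lambda S,\qquad 0\le t\le T.
\]
Hence
\[
S_1:=\sup_{T-r\le t\le T}\|w_t\|\le Me^{-\lambda(T-r)}\|w_0\|+b+e^{LT}(T+1)\Lambda S .
\]
On $[T-r,T]$ we have $|P|\le L(S_1+b)$, so $[w_T]_\ell\le L(S_1+b)+2\Lambda S$. By \eqref{T}, for some $C=C(L,T)$,
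\begin{align*}
\|w_T\|_{(\ell)}&\le\tfrac12\|w_0\|+(1+2L)b+C\Lambda e^{2T\Lambda}\big(b+\|w_0\|_{(\ell)}\big)\\
&\le\tfrac12\big(1+2C\Lambda e^{2T\Lambda}\big)\big(\|w_0\|_{(\ell)}+2(1+2L)b\big).
\end{align*}
Since $1+2C\Lambda e^{2T\Lambda}\le e^{2(C+T)\Lambda}$, this proves \eqref{rec1}.
\end{proof}

\section{The generated random dynamical system}\label{sec.rds}
We use the canonical setting of \cite[Section 3]{CDH}. Thus $\Omega$ is the space of paths $x:\R\to\R^m$ that are locally in $\cC^{0,\nu}$ and vanish at $0$, $\bP$ is the law of $Z$, and $\theta_tx=x(t+\cdot)-x(t)$. The flow $\theta$ preserves $\bP$ and is assumed ergodic. We do not assume that the single map $\theta_T$ is ergodic. By \cite[Theorem 3.2]{CDH}, under ${\bf H_1}$ and ${\bf H_3}$ the formula $\varphi(t,x)\eta:=y_t$, with $y$ the solution of \eqref{YDDE}, defines a continuous random dynamical system on the separable Banach space $\cS$.

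A random variable $\rho\ge0$ is \emph{tempered} if $\log^+\rho(\theta_tx)=o(|t|)$ as $t\to\pm\infty$, almost surely. A random set is tempered if it lies in a ball about $0$ of tempered radius. A \emph{random pullback attractor} is a tempered compact random set $\cA$ such that $\varphi(t,x)\cA(x)=\cA(\theta_tx)$ and, for every tempered random set $D$,
\[
\lim_{t\to\infty}\ \sup_{\eta\in D(\theta_{-t}x)}\operatorname{dist}\big(\varphi(t,\theta_{-t}x)\eta,\cA(x)\big)=0\qquad\text{a.s.}
\]
A random set $\cB$ is \emph{absorbing} if for every such $D$, almost surely, $\varphi(t,\theta_{-t}x)D(\theta_{-t}x)\subset\cB(x)$ for all large $t$. If there is a tempered compact absorbing set $\cB$, then a unique attractor exists, and $\cA\subset\cB$ \cite[Theorem 3.5]{FS}.

We write
\[
X_j(x):=\ltn x\rtn_{\nu,[j,j+1]},\qquad \bar X(x):=\ltn x\rtn_{\nu,[-T,T]}\le\sum_{j=-T}^{T-1}X_j(x).
\]
Then $\|\bar X\|_{L^{1/\nu}}\le2T\Gamma$. If $\E\log^+X_0<\infty$, the Borel--Cantelli lemma gives $\log^+X_j=o(|j|)$. In that case, almost surely,
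\begin{equation}\label{Xtemp}
\sup_{t\in\R}e^{-\delta|t|}\bar X(\theta_tx)<\infty\qquad\text{for all }\delta>0 .
\end{equation}

\section{Random pullback attractors}\label{sec.main}
We first turn the recurrence into an absorbing set. For a random variable $\Psi\ge0$ write
\[
\Psi_{s,t}(x):=\frac1T\int_s^t\Psi(\theta_ux)du .
\]

\begin{lemma}\label{absorb}
Let $\E\log^+X_0<\infty$, $\E\Psi\le\frac12$, and $b(x)=C(1+\bar X(x))^p$ for some $C,p\ge0$. Suppose that, for a fixed $\ell$ and all $x\in\Omega$, the solutions of \eqref{YDDE} satisfy \eqref{rec1} and \eqref{rec2} with $b=b(x)$ and with $\Psi_{0,T}(x)$ in place of $C_*\Lambda$. Then
\begin{equation}\label{rho}
\rho(x):=C_*\sum_{k\ge1}2^{-k}e^{\Psi_{-kT,0}(x)}\,b(\theta_{-kT}x)
\end{equation}
is tempered, and $\cB_0(x):=\{\eta\in\cS:\|\eta\|_{(\ell)}\le1+\rho(x)\}$ is absorbing. Almost surely, for every bounded $D\subset\cS$,
\begin{equation}\label{forwardabs}
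\varphi(nT,x)D\subset\cB_0(\theta_{nT}x)\qquad\text{for all large }n\in\N .
\end{equation}
Moreover, $\varphi$ has a random pullback attractor, which is a bounded subset of $\cC^\nu([-r,0],\R^d)$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem for the flow $\theta$ and by \eqref{Xtemp}, there is an invariant set of full measure on which, for every $\delta>0$ and some $c=c(x,\delta)$,
\begin{equation}\label{birk}
\Psi_{s,t}(x)\le\frac{t-s}{2T}+\delta(|s|+|t|)+c,\qquad b(\theta_tx)\le e^{\delta|t|+c}\qquad\text{for all }s\le t .
\end{equation}
Therefore
\[
\rho(\theta_tx)\le C_*e^{2c+3\delta|t|}\sum_{k\ge1}\big(\tfrac12e^{1/2+2\delta T}\big)^k .
\]
The series converges for small $\delta$ because $\sqrt e<2$, so $\rho$ is finite and tempered.

Iterating \eqref{rec1} gives
\begin{equation}\label{iter}
\|\varphi(nT,x)\eta\|_{(\ell)}\le2^{-n}e^{\Psi_{0,nT}(x)}\|\eta\|_{(\ell)}+\rho(\theta_{nT}x),
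\end{equation}
and \eqref{forwardabs} follows from \eqref{birk}. For $t=nT+s$ with $0\le s<T$, we use \eqref{rec2} for the first $s$ units of time and \eqref{iter} afterwards:
\[
\|\varphi(t,\theta_{-t}x)\eta\|_{(\ell)}\le\rho(x)+C_*2^{-n}e^{\Psi_{-nT,0}(x)+\Psi_{-t,T-t}(x)}\big(\|\eta\|_{(\ell)}+b(\theta_{-t}x)\big).
\]
If $D$ is tempered, then by \eqref{birk} the last term tends to zero uniformly in $\eta\in D(\theta_{-t}x)$. Thus $\cB_0$ is absorbing.

Cover $[-r,T]$ by finitely many intervals of length $r$. By \eqref{rec2}, a solution starting in $\cB_0(x)$ satisfies
\begin{equation}\label{R}
\|y\|_{\infty,[-r,T]}+\ltn y\rtn_{\beta,[-r,T]}\le R(x):=Ce^{\Psi_{0,T}(x)}\big(1+\rho(x)+b(x)\big),
\end{equation}
where $C=C(\ell,r,\beta,L,T)$, and $R$ is tempered. The equation and \eqref{YL} then bound the $\cC^\nu$ norm of $y_T$ by a tempered variable $R_1(x):=C(1+\bar X(x))R(x)$. So the closed ball of $\cC^\nu([-r,0],\R^d)$ with radius $R_1(\theta_{-T}x)$ is absorbing. It is tempered and compact in $\cS$, and the criterion of Section~\ref{sec.rds} applies.
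\end{proof}

We can now prove the main result.

\begin{theorem}\label{attractor}
Assume ${\bf H_1}$--${\bf H_3}$. There is $\eps_0>0$, depending only on $L,M,\lambda,r,\nu,\beta$, such that \eqref{SDDE} has a random pullback attractor $\cA(x)\subset\cC^\nu([-r,0],\R^d)$ in each of the following cases:

$(i)$ $\Gamma<\infty$ and $\sigma_g^\nu C_g^{1-\nu}\Gamma<\eps_0$;

$(ii)$ $\E\log^+\ltn Z\rtn_{\nu,[0,1]}<\infty$, and $|g(\xi)|\le C_0(1+\|\xi\|)^\gamma$ for some $C_0>0$ and $\gamma\in[0,1)$.
\end{theorem}

\begin{proof}
In each case we choose the parameters in \eqref{param} so that Lemma~\ref{absorb} applies.

$(i)$ There are $\sigma\in(0,C_g]$ and a constant $b\ge b_0$ such that
\[
|g(\xi)|\le\sigma(\|\xi\|+b),\qquad \kappa\Gamma<\eps_0,\qquad\text{where }\kappa:=\sigma^\nu C_g^{1-\nu}.
\]
Indeed, take $\sigma$ slightly above $\sigma_g$ if $\sigma_g<C_g$, and $\sigma=C_g$ otherwise. Put
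\[
X:=\ltn x\rtn_{\nu,[0,T]},\qquad \ell:=\ell_0\,\sigma/C_g,\qquad h:=\ell\,(1+32KL\kappa X)^{-1/\nu}.
\]
Note that $\ell$ is deterministic. Since $C_g\ell^\nu\le\kappa$, the conditions \eqref{param} hold. Also $C_g\ell^{1-\beta}h^\beta\le\sigma$ and $\sigma\ell^{\nu-1}=\ell_0^{\nu-1}\kappa$. Hence
\[
C_*\Lambda\le8C_*KL\ell_0^{\nu-1}\,\kappa X\,(1+32KL\kappa X)^{\frac1\nu-1}\le C_1\big(\kappa X+(\kappa X)^{1/\nu}\big),
\]
where $C_1$ depends only on $L,T,\nu,\beta$. Define
\begin{equation}\label{Psi}
\Psi:=C_1\big(\kappa\bar X+(\kappa\bar X)^{1/\nu}\big).
\end{equation}
We have $X\le\bar X(\theta_ux)$ for every $u\in[0,T]$, so $C_*\Lambda\le\Psi_{0,T}(x)$. Moreover,
\[
\E\Psi\le C_1\big(2T\eps_0+(2T\eps_0)^{1/\nu}\big).
\]
We fix $\eps_0$ so that the right side equals $\frac12$. Proposition~\ref{recurrence}$(i)$ and Lemma~\ref{absorb} give the attractor.

$(ii)$ Enlarging $C_g$ if necessary, assume $C_g\ge1$. For $\delta\in(0,1]$ put
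\[
X:=\bar X(x),\qquad \ell:=\ell_0,\qquad h:=\ell_0\Big(\frac{\delta}{1+X}\Big)^{1/(\nu+\beta-1)},\qquad \sigma:=h^\beta .
\]
Then $Xh^\nu\le Xh^{\nu+\beta-1}\le\delta$ and $\Lambda\le8KLC_g\delta$. We choose $\delta$, independently of $x$, so that \eqref{param} holds and $C_*\Lambda\le\frac12$, and we take $\Psi\equiv\frac12$. Distinguishing whether $1+\|\xi\|$ is larger or smaller than $(C_0/\sigma)^{1/(1-\gamma)}$, we find
\[
|g(\xi)|\le\sigma\big(\|\xi\|+1+(C_0/\sigma)^{1/(1-\gamma)}\big).
\]
So Proposition~\ref{recurrence}$(i)$ applies with $b(x)=C(1+\bar X(x))^p$, where $p=\beta/[(1-\gamma)(\nu+\beta-1)]$. Lemma~\ref{absorb} completes the proof.
\end{proof}

\begin{remark}
The drifts of \cite{CDH} satisfy ${\bf H_2'}$ by Lemma~\ref{drift}, already when $C_AC_f<\lambda_A$. The proofs in \cite{CDH} use a moment of $\ltn Z\rtn_{\nu,[0,r]}$ of order $1/(\nu-\beta')$ for some $\beta'\in(\beta,\nu)$, and this order exceeds $1/\nu$. Since $\sigma_g\le C_g$, part $(i)$ contains \cite[Theorem 4.5]{CDH}. Part $(ii)$ with $\gamma=0$ contains \cite[Theorem 4.7]{CDH}. Purely delayed damping, such as $F(\xi)=-\xi(-r)$ with $r<\pi/2$, is now covered as well.

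For linear $F$, condition ${\bf H_2}$ is necessary for the theorem. If an attractor exists for $g=0$, then by scaling all solutions starting in $\cS$ tend to zero. All characteristic roots then have negative real parts, and Lemma~\ref{drift} applies.
\end{remark}

The next theorem gives conditions for the attractor to be a single point. In case $(c)$ we use the short memory condition
\begin{equation}\label{short}
\E\exp\Big(\delta\sum_{j=0}^{n-1}X_j^{1/\nu}\Big)\le e^n\qquad\text{for some }\delta>0\text{ and all }n\ge1 .
\end{equation}
It holds if $X_0$ is bounded. Since $1/\nu<2$, Fernique's theorem and H\"older's inequality show that it also holds for Gaussian $Z$ whose increments have a finite range of dependence.

\begin{theorem}\label{singleton}
Assume ${\bf H_1}$, ${\bf H_2'}$, ${\bf H_3}$ and one of the following, where $C_0,q>0$ and $\gamma\in[0,1)$:

$(a)$ $g$ is affine and $\Gamma<\infty$;

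$(b)$ $|g(\xi)|\le C_0(1+\|\xi\|)^\gamma$, $L_R\le C_0(1+R)^q$, and $\ltn Z\rtn_{\nu,[0,1]}$ has moments of all orders;

$(c)$ $|g(0)|\le C_0$, $L_R\le C_0(1+R)^q$, and \eqref{short} holds.

\noindent Then there is $\eps>0$, which depends on $g$ only through $C_0,q,\gamma$, such that for $C_g\le\eps$ the attractor exists and is a singleton $\{a(x)\}$. Moreover, almost surely, for every bounded $D\subset\cS$,
\[
\limsup_{t\to\infty}\frac1t\log\sup_{\eta\in D}\|\varphi(t,x)\eta-a(\theta_tx)\|_{(\ell_0)}\le-\frac1{2T}.
\]
\end{theorem}

\begin{proof}
Recall that $C_g$ may be replaced by any larger number.

\emph{Step 1: the absorbing ball.} We run the proof of Theorem~\ref{attractor} with $C_g$ replaced by a fixed $c\in(0,1]$, and later take $\eps\le c$. In case $(b)$ we use part $(ii)$ with $c=1$. In cases $(a)$ and $(c)$ we use part $(i)$ with $\sigma=\kappa=c$ and $c\Gamma<\eps_0$, taking $b=b_0+|g(0)|/c$ and $b=b_0+C_0/c$ respectively. In all cases $\ell=\ell_0$.

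In cases $(b)$ and $(c)$ the variable $R$ of \eqref{R} is the same for all admissible $g$. We claim that $R\in L^p$ for $p=2(q+1)$. In case $(b)$ this follows from \eqref{rho} by Minkowski's inequality, since $\Psi\equiv\frac12$ and $b$ has all moments. In case $(c)$, \eqref{Psi} gives $\Psi\le2C_1c(1+\bar X^{1/\nu})$. Hence, with $C_2$ independent of $c$ and $k$,
\[
\Psi_{-kT,T}\le C_2c\sum_{j=-(k+1)T}^{2T-1}\big(1+X_j^{1/\nu}\big),\qquad k\ge0 .
\]
If $pC_2c\le\delta$, then \eqref{short} and Jensen's inequality yield
\[
\big\|e^{\Psi_{-kT,T}}\big\|_{L^p}\le\exp\big(C_2c(1+\delta^{-1})(k+3)T\big).
\]
Since $R\le C\sum_{k\ge0}2^{-k}e^{\Psi_{-kT,T}}$, the claim holds once $c$ is fixed small enough.

\emph{Step 2: contraction in the ball.} Take $L_R=0$ in case $(a)$ and $L_R=C_0(1+R)^q$ otherwise. For two solutions starting in $\cB_0(x)$, Proposition~\ref{recurrence}$(ii)$ applies with $C_g=\sigma=\eps$, $\ell=\ell_0$, $X=\bar X(x)$, $R=R(x)$ and
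\[
h^{-1}:=\ell_0^{-1}+(32KL\eps\bar X)^{1/\nu}+(RL_R/\eps)^{1/\beta}.
\]
Put $\vartheta:=(1-\nu)/\beta<1$. From $\Lambda\le8KL\eps\bar Xh^{\nu-1}$ we obtain
\[
C_*\Lambda\le\eps^{1-\vartheta}\,\Xi(x),\qquad \Xi:=C\big(\bar X^{1/\nu}+\bar X(1+RL_R)\big).
\]
The variable $\Xi$ depends neither on $\eps$ nor on $g$, and it is integrable by Step 1 and the Cauchy--Schwarz inequality. Fix $\eps\le c$ with $\eps^{1-\vartheta}\E\Xi\le\log2-\frac12$.

\emph{Step 3: conclusion.} Let $D$ be bounded, and let \eqref{forwardabs} hold for $n\ge n_0$. By Step 2, for such $n$ and $t\in[nT,(n+1)T]$,
\[
\diam\varphi(t,x)D\le C_*2^{n_0-n}\exp\Big(\eps^{1-\vartheta}\sum_{k=n_0}^n\Xi(\theta_{kT}x)\Big)\diam\varphi(n_0T,x)D .
\]
The Birkhoff averages of $\Xi$ under $\theta_T$ converge to a limit with mean $\E\Xi$. This limit is at most $\E\Xi$ with positive probability. So the event
\[
\Omega_1:=\Big\{x:\ \limsup_{t\to\infty}\frac1t\log\diam\varphi(t,x)D\le-\frac1{2T}\ \text{ for all bounded }D\Big\}
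\]
has positive probability. As $\varphi(s,x)$ maps bounded sets to bounded sets, $\theta_s^{-1}\Omega_1\subset\Omega_1$ for $s\ge0$. Thus $\Omega_1$ is invariant up to null sets, and $\bP(\Omega_1)=1$ by ergodicity.

Taking $D=\cA(x)$ gives $\diam\cA(\theta_tx)\to0$ almost surely. By stationarity, $\diam\cA=0$ almost surely. The rate follows by applying the definition of $\Omega_1$ to $D\cup\cA(x)$.
\end{proof}

\section{Optimality of the conditions}\label{sec.sharp}
The first result concerns Theorem~\ref{attractor}. It rests on the classical fact that fast loops of the driver produce a drift along a Lie bracket.

\begin{proposition}\label{sharp}
Let $\nu<1$, $d=m=2$ and $F(\xi)=-\xi(0)$.

$(i)$ There is a constant $C$ with the following property. For every integer $j\ge1$ there are a noise $Z$ and a diffusion $g$ satisfying ${\bf H_3}$ such that $1\le C_g\le C$, $\sigma_g\le C/j$, $\Gamma\le Cj^\nu$, and \eqref{SDDE} has no random pullback attractor.

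$(ii)$ There are a linear $g$ and a noise with $\E\ltn Z\rtn^p_{\nu,[0,1]}<\infty$ for all $p<1/\nu$, such that the equation with diffusion $\eps g$ has no random pullback attractor for any $\eps\in(0,1]$.
\end{proposition}

By $(i)$, the product $\sigma_g^\nu C_g^{1-\nu}$ in \eqref{criterion} cannot be replaced by $\sigma_g^aC_g^{1-a}$ for any $a>\nu$. By $(ii)$, the order of the moment cannot be lowered, and $\gamma=1$ cannot be allowed in Theorem~\ref{attractor}$(ii)$.

\begin{proof}
Let $\mathfrak q:[0,1]\to\R^2$ run at constant speed along the sides of the unit square through $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$, $(0,0)$. Let $N_k$, $k\in\mathbb Z$, be i.i.d.\ positive integers, and let $\tilde Z$ run through $\mathfrak q$ exactly $N_k$ times on $[k,k+1]$, at constant speed. Put $Z(t):=\tilde Z(t+\Theta)-\tilde Z(\Theta)$, with $\Theta$ independent and uniform on $[0,1)$. This is a factor of the suspension of a Bernoulli shift, so its increments are stationary and ergodic. Its paths are locally Lipschitz, and
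\begin{equation}\label{loopnorm}
\ltn Z\rtn_{\nu,[0,1]}\le4\max(N_0,N_1)^\nu .
\end{equation}

For $\sigma\in(0,1]$ consider
\begin{equation}\label{loop}
du=-u\,dt+w\,dZ^2,\qquad dw=-w\,dt+\sigma u\,dZ^1 .
\end{equation}
Multiplying the solution by $e^t$ removes the drift. Start one loop of the driftless system at a point with $u>0$ and $-\sigma u\le w\le0$. The four sides successively produce
\begin{align*}
w'&=w+\sigma u\in[0,\sigma u], & u'&=u+w'\ge u,\\
w''&=w'-\sigma u'=(1-\sigma)w-\sigma^2u\in[-\sigma u,0], & u''&=u'-w''=u+\sigma u'\ge(1+\sigma)u .
\end{align*}
During the loop $u$ does not decrease and $|w|\le\sigma u$. At its end $-\sigma u''\le w''\le0$, so the argument can be repeated. Consequently the solution of \eqref{loop} that equals $(1,0)$ at time $t_0=1-\Theta$ stays in the cone $|w|\le\sigma u$ afterwards, and
\begin{equation}\label{blow}
u(t)\ge e^{-n-1}(1+\sigma)^{N_1+\dots+N_n},\qquad t\in[t_0+n,t_0+n+1].
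\end{equation}

For $(i)$ take $\sigma=1/j$ and $N_k=2j$. As $(1+1/j)^{2j}\ge4>e$, the right side of \eqref{blow} tends to infinity. Let $\chi_0\in C_c^\infty(\R)$ satisfy $\chi_0(s)=s$ on $[-1,1]$, and put $\langle u\rangle=\sqrt{1+u^2}$. Replace the coefficient $w$ of $dZ^2$ in \eqref{loop} by
\[
\sigma\langle u\rangle\,\chi_0\big(w/(\sigma\langle u\rangle)\big).
\]
This changes nothing in the cone. The new coefficient is smooth, is at most $C\sigma\langle u\rangle$ in modulus, and has first derivatives bounded uniformly in $\sigma$. With \eqref{loopnorm} we get the stated bounds on $C_g$, $\sigma_g$ and $\Gamma$.

For $(ii)$ let $\bP(N_k\ge n)=1/n$. The moments are finite by \eqref{loopnorm}. Since $\E N_k=\infty$, the right side of \eqref{blow} tends to infinity almost surely for every $\sigma$. With $\sigma=\eps^2$ and $w=\eps z$, system \eqref{loop} takes the required form $du=-u\,dt+\eps z\,dZ^2$, $dz=-z\,dt+\eps u\,dZ^1$.

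In both cases we have an ordinary differential equation with Lipschitz vector fields, so the diverging solution extends back to time $0$. Hence, for a large enough deterministic ball $D$ of constant initial segments, $\sup_{\eta\in D}\|\varphi(t,x)\eta\|\to\infty$ with positive probability. If an attractor existed, pullback attraction and the invariance of $\bP$ would make this supremum bounded in probability as $t\to\infty$. This is a contradiction.
\end{proof}

We turn to Theorem~\ref{singleton}. From now on $Z$ is a scalar fractional Brownian motion with Hurst index $H\in(\frac12,1)$, and $\nu\in(\frac12,H)$. Its shift is ergodic \cite{GS}, and cases $(a)$ and $(b)$ of Theorem~\ref{singleton} apply to it. Almost surely $x(t)$ and $\ltn\theta_tx\rtn_{\nu,[-r,0]}$ are $o(|t|)$. For $\eps>0$,
\begin{equation}\label{u}
u(t):=\int_{-\infty}^te^{s-t+\eps(x(t)-x(s))}ds
\end{equation}
is therefore a stationary solution of $du=(1-u)dt+\eps u\,dx$. With $U:=u(0)$ we have
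\begin{equation}\label{uback}
u(-\tau)=e^{\tau+\eps x(-\tau)}\Big(U-\int_{-\tau}^0e^{s-\eps x(s)}ds\Big),\qquad\tau\ge0 .
\end{equation}
By \eqref{u} and $x(t)=o(|t|)$, the variable $U$ is tempered. By \eqref{uback}, the $\cC^\nu$ norm of the segment $u_0$ is at most $C(1+U)\exp(C\ltn x\rtn_{\nu,[-r,0]})$, so it is tempered too.

We shall see that $U$ has no moments, and that a bounded delayed coefficient can convert the fast oscillations of $u$ into an expansion rate of infinite mean. Fix $\zeta\in(H,1)$ and put
\[
\chi(s):=\frac{s^2}{1+s^2},\qquad \psi(s):=(1+s^2)^{-1/2},\qquad k(\tau):=\tau^{-\zeta}-r^{-\zeta}.
\]
For $\xi\in\cC([-r,0],\R)$ define
\begin{align*}
\cE(\xi)&:=\int_0^r\chi\big(\xi(0)-\xi(-\tau)\big)k(\tau)d\tau, & V(\xi)&:=\psi(\xi(0))\cE(\xi),\\
\cE_1(\xi)&:=\int_0^r\chi'\big(\xi(0)-\xi(-\tau)\big)k(\tau)d\tau, & V_1(\xi)&:=\psi(\xi(0))\cE_1(\xi)+\psi'(\xi(0))\cE(\xi),
\end{align*}
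and $G(\xi):=\xi(0)V_1(\xi)$. The kernel $k$ is integrable, and $\chi$, $\psi$, $s\psi(s)$, $s\psi'(s)$ are bounded with all their derivatives. Hence $V$, $V_1$ and $G$ are of class $C_b^\infty$. Finally, let
\[
J(\xi):=\zeta\,\psi(\xi(0))\int_0^r\chi\big(\xi(0)-\xi(-\tau)\big)\tau^{-1-\zeta}d\tau\ \ge0 .
\]
This is finite for $\xi\in\cC^\nu$, because $2\nu>\zeta$.

\begin{lemma}\label{energy}
Let $W(t):=\eps\int_0^tG(u_s)dx(s)$, $t\in\R$. There is a constant $C$ such that
\[
W(t)-W(s)\ge\int_s^tJ(u_v)dv-C(1+t-s),\qquad s\le t .
\]
\end{lemma}

\begin{proof}
We claim that every locally $\nu$-H\"older path $u$ satisfies
\begin{equation}\label{identity}
V(u_t)-V(u_s)=\int_s^tV_1(u_v)du(v)-\int_s^tJ(u_v)dv .
\end{equation}
If $u$ is smooth, then
\begin{align*}
\frac{d}{dt}\cE(u_t)&=\cE_1(u_t)\dot u(t)-\int_0^r\partial_\tau\big[\chi(u(t)-u(t-\tau))\big]k(\tau)d\tau\\
&=\cE_1(u_t)\dot u(t)-\zeta\int_0^r\chi(u(t)-u(t-\tau))\tau^{-1-\zeta}d\tau .
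\end{align*}
The boundary terms vanish since $k(r)=0$ and $\chi(s)\le s^2$. The product rule gives \eqref{identity}.

For general $u$, take mollifications $u^n$. On compact intervals $u^n\to u$ and $V_1(u^n_\cdot)\to V_1(u_\cdot)$ uniformly with bounded $\nu$-H\"older seminorms, hence in $\cC^{\nu'}$ for $\frac12<\nu'<\nu$. So the Young integrals converge. The last integral in \eqref{identity} converges by dominated convergence, with majorant $C\tau^{2\nu-1-\zeta}$. This proves the claim.

For the path \eqref{u} we have $V_1(u_t)du=(V_1-G)(u_t)dt+dW$. Since $V$, $V_1$ and $G$ are bounded, the lemma follows from \eqref{identity}.
\end{proof}

\begin{lemma}\label{infinite}
For every $\eps>0$ we have $\E J(u_0)=\infty$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $U\ge\exp\big(-n-1-\eps\int_{-n-1}^{-n}x(s)ds\big)$ for $n\in\N$. The integral is a centred Gaussian variable. Its variance is at least $n^{2H}$, because $\E[x(s)x(s')]\ge n^{2H}$ for $s,s'\le-n$. As $2H>1$,
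\begin{equation}\label{nomoments}
\E U^p\ge\sup_n\exp\big(-p(n+1)+\tfrac12p^2\eps^2n^{2H}\big)=\infty\qquad\text{for all }p>0 .
\end{equation}

Choose $\alpha$ with $(H+\zeta)/2<\alpha<\zeta$. For $0<\tau\le1$ consider the events
\[
A_\tau:=\{\tau^{-\alpha}\le U\le2\tau^{-\alpha}\},\qquad B_\tau:=\{|x(-\tau)|<\tau^\alpha\}\cup\{\|x\|_{\infty,[-\tau,0]}>1\}.
\]
By self-similarity and Markov's inequality, $\bP(B_\tau)\le\tau^{\alpha-H}+C\tau^H\le C\tau^{\alpha-H}$. Below, the positive constants $c,C,\tau_0$ are deterministic and may depend on $\eps$. On $A_\tau\setminus B_\tau$, formula \eqref{uback} gives
\[
|u(-\tau)-U|\ge U\big|e^{\tau+\eps x(-\tau)}-1\big|-C\tau\ge c\tau^{-\alpha}(\eps\tau^\alpha-\tau)-C\tau\ge c\eps/2,
\]
provided $\tau\le\tau_0$ with $\tau_0\le\min(1,r)$ small. On the same event $\psi(U)\ge\tau^\alpha/3$. By Tonelli's theorem,
\[
\E J(u_0)\ge c\int_0^{\tau_0}\tau^{\alpha-1-\zeta}\,\bP(A_\tau)d\tau-C\int_0^{\tau_0}\tau^{2\alpha-H-\zeta-1}d\tau .
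\]
The second integral is finite, since $2\alpha>H+\zeta$. The event $A_\tau$ occurs exactly when $U^{-1/\alpha}\le\tau\le(2/U)^{1/\alpha}$. So the first integral is at least
\[
c\,\E\big[U^{(\zeta-\alpha)/\alpha}\,;\ U\ge2\tau_0^{-\alpha}\big],
\]
which is infinite by \eqref{nomoments}.
\end{proof}

\begin{theorem}\label{counter}
Let $H\in(\frac12,1)$ and $r>0$, and consider
\begin{equation}\label{example}
du=(1-u)dt+\eps u\,dZ,\qquad dz=-z\,dt+\eps\tanh(z)\,G(u_t)\,dZ .
\end{equation}
The drift satisfies ${\bf H_2'}$, and the diffusion is $\eps$ times the sum of a linear map and a map of class $C_b^\infty$. For all sufficiently small $\eps>0$ the random pullback attractor exists and almost surely contains more than one point.
\end{theorem}

\begin{proof}
The statements on the coefficients are clear, and the attractor exists for small $\eps$ by Theorem~\ref{attractor}$(i)$. The random set $D(x):=\{(u_0,0),(u_0,1)\}$, with $u$ given by \eqref{u}, is tempered. Start \eqref{example} at time $-t$ from the two points of $D(\theta_{-t}x)$. Both solutions have first component $u$, and their second components solve
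\[
dz=-z\,ds+\tanh(z)\,dW .
\]
The first of these is identically zero. We show that the second, with $z(-t)=1$, is bounded away from zero at time $0$, uniformly in $t$.

By Lemma~\ref{infinite} and the ergodic theorem for nonnegative functions, $|s|^{-1}\int_s^0J(u_v)dv\to\infty$ almost surely as $s\to-\infty$. Lemma~\ref{energy} then shows that
\[
\underline W(x):=\inf_{s\le0}\big(W(0)-W(s)-2|s|\big)>-\infty\qquad\text{a.s.}
\]
Since $\tanh(z)/z$ is smooth, the equation for $z$ can be written as $dz=z\,dN$ with a $\nu$-H\"older path $N$. Hence $z=e^{N-N(-t)}>0$, and the chain rule gives
\[
d\log\sinh z=-z\coth z\,ds+dW .
\]
Suppose that $z(0)<1$, and let $s$ be the last time in $[-t,0]$ with $z(s)=1$. On $[s,0]$ we have $z\coth z\le\coth1<2$. Therefore
\[
\log\sinh z(0)\ge\log\sinh1+\underline W(x).
\]
In all cases, then, $z(0)$ is bounded below by a positive number that depends on $x$ but not on $t$. The two pullback trajectories cannot converge to a common point, so $\cA(x)$ is not a singleton.
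\end{proof}

\begin{remark}
Theorem~\ref{counter} shows that $\gamma<1$ in Theorem~\ref{singleton}$(b)$ is optimal. It also shows that \eqref{short} in case $(c)$ cannot be replaced by Gaussian tails of $X_0$. The delay may be arbitrarily short, but the construction needs it. We do not know whether there is such an example without delay.
\end{remark}

\section{Appendix}\label{appendix}
\subsection*{Young integrals}
We write $|\cdot|$ for Euclidean and matrix operator norms, $\|y\|_{\infty,\Delta}:=\sup_\Delta|y|$, and
\[
\ltn y\rtn_{\alpha,\Delta}:=\sup_{s,t\in\Delta,\ s<t}\frac{|y(t)-y(s)|}{(t-s)^\alpha}.
\]
The space $\cC^\alpha(\Delta,\R^d)$ is normed by the sum of these two quantities, and $\cC^{0,\alpha}$ is the closure of the smooth paths in it. For compact $\Delta$ and $\beta<\nu$, closed balls of $\cC^\nu$ are compact in $\cC^{0,\beta}$. If $Q\in\cC^\beta$ and $x\in\cC^\nu$ with $\beta+\nu>1$, the Young integral exists and
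\begin{equation}\label{YL}
\Big|\int_s^tQ\,dx\Big|\le(t-s)^\nu\ltn x\rtn_{\nu,[s,t]}\Big(|Q(s)|+K(t-s)^\beta\ltn Q\rtn_{\beta,[s,t]}\Big),
\end{equation}
see \cite[Theorem 6.8]{FV}. The usual chain and product rules hold for paths of H\"older exponent above $\frac12$.

\subsection*{Conditions on the drift}
\begin{lemma}\label{drift}
$(i)$ Conditions ${\bf H_1}$ and ${\bf H_2'}$ imply ${\bf H_2}$ with the same $M,\lambda$.

$(ii)$ Let $F=\mathcal L+f$, where $\mathcal L:\cC_r\to\R^d$ is bounded and linear and $f$ has Lipschitz constant $C_f$. Suppose that all characteristic roots of $\dot\mu=\mathcal L\mu_t$ have negative real parts, and that its fundamental matrix $\Phi$ satisfies $C_f\int_0^\infty|\Phi(t)|dt<1$. Then ${\bf H_2'}$ holds.
\end{lemma}

\begin{proof}
$(i)$ Let $v$ solve $\dot v=F(v_t)$ with $v_0=0$. By ${\bf H_2'}$, every solution $\mu$ of the same equation satisfies $\|\mu_t-v_t\|\le Me^{-\lambda t}\|\mu_0\|$. The choice $\mu=v(\cdot+1)$ shows that $v$ is bounded, and ${\bf H_2}$ follows.

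$(ii)$ Let $\mu$ solve the equation in ${\bf H_2'}$, and let $\mu^0$ solve the linear equation with the same initial segment. By \cite[Chapters 6 and 7]{HV}, $\Phi$ and the linear solution semigroup decay exponentially, and
\[
\mu(t)=\mu^0(t)+\int_0^t\Phi(t-s)\big[f(v_s+\mu_s)-f(v_s)\big]ds .
\]
Choose $\lambda>0$ so small that $|\mu^0(t)|\le Ce^{-\lambda t}\|\mu_0\|$ for $t\ge-r$ and $a:=C_fe^{\lambda r}\int_0^\infty e^{\lambda t}|\Phi(t)|dt<1$. Then $N(t):=\sup_{-r\le s\le t}e^{\lambda s}|\mu(s)|$ satisfies $N(t)\le C\|\mu_0\|+aN(t)$. This gives ${\bf H_2'}$ with $M=Ce^{\lambda r}/(1-a)$.
\end{proof}

\end{document}
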